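\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\arabic*)}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\Step}{\textsc{Step}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1}~}

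\title{The Complexity of the Core for Harmful Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of finding a core outcome when agents share divisible bads under linear costs. The core is known to be non-empty for private bads (chores) and for axes-cutting instances of public bads, but the known route to it passes through market equilibria, which are solutions of non-convex problems.

For private bads, we show that this route can be avoided: an allocation that lies exactly in the core, and is even group fair, can be computed in polynomial time. For public bads, we show that there is no shortcut. Finding a lottery in the core, to a precision given in binary, is $\CLS$-complete. This holds even if every alternative harms at most two agents and coalitions may use only deviations that harm no outsider. The hardness therefore applies to every definition of the core that admits such deviations, including the bounded-externality core of Cookson, Ebadian, Peters, and Shah, and to zero-respecting Lindahl equilibria. Among private and public goods and bads, public bads are thus the only case in which the core is hard to find.
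\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A night shift falls on the one person who works it, whereas a flight path disturbs everyone who lives beneath it. The first is a \emph{private} bad and the second a \emph{public} one. In either case, a group has a legitimate complaint if it could absorb its proportional share of the burden by itself and leave all its members better off. Outcomes against which no group has such a complaint form the \emph{core}.

For goods, private or public, one finds a core outcome by maximizing Nash welfare, which is a convex problem. For private bads, competitive equilibria from equal incomes (CEEI) lie in the core, but they are critical points of a non-convex problem \citep{BMSY17}. No polynomial-time algorithm is known for them, and with arbitrary earning requirements, equilibrium computation was recently shown to be $\CLS$-complete \citep{KMN26,LMTYZ26}.

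\citet{CEPS26} began the study of the core for public bads. They show that on \emph{axes-cutting} instances, where each agent is able to bear the harm alone, zero-respecting Lindahl equilibria lie in a strong \emph{bounded-externality core}. They approximate these equilibria in time polynomial in $1/\eps$. They also give a convex rule, Flipped-MNW, whose guarantee holds on every instance but is weaker: it can miss the core even for private bads. They ask for a rule with the advantages of both, and for a better definition of the core.

The core asks for much less than an equilibrium does. It needs no prices, and it consults only finitely many coalitions. Hardness of equilibria therefore says nothing about it, which leaves a basic question open:

\begin{quote}
\emph{Can a core outcome for bads be found efficiently? Does the answer depend on whether the harm is private or public, or on how the core is extended to public bads?}
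\end{quote}

\subsection{Our Results \& Techniques}

The answer turns on whether one decision can harm two agents at once. Table~\ref{tab:summary} gives the resulting picture.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Goods & Bads\\
\midrule
Private & polynomial, exact \citep{DPSV08} & \textbf{polynomial, exact} (Theorem~\ref{thm:private})\\
Public & polynomial in $\log(1/\eps)$ \citep{FGM16} & \textbf{$\CLS$-complete} (Theorem~\ref{thm:public})\\
\bottomrule
\end{tabular}
\caption{Finding a core outcome under linear preferences. Public bads instances are axes-cutting.}
\label{tab:summary}
\end{table}

In Section~\ref{sec:review}, we recall the models and isolate the \emph{zero-externality core}, in which a coalition may deviate only to lotteries that impose no cost on outsiders. These are precisely the deviations that the core for private bads permits.

In Section~\ref{sec:public}, we prove that finding a lottery in this core is $\CLS$-complete, even with at most two victims per alternative. Unless all of $\CLS$ can be solved in polynomial time, the rule that \citet{CEPS26} ask for cannot be efficient, and no redefinition of the core that retains these deviations can change that. The difficulty in the proof is that a coalition tests an outcome only coarsely, since its members come in whole numbers, while $\CLS$-hardness lives at exponentially small scales. We bridge the gap with \emph{halving chains}: sequences of agent types whose prices deviate from $1$ half as much at each step. Coalitions that trade one member of a type for two of the next carry information down the chain, and a coalition at its end tests the outcome to exponential precision.

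In Section~\ref{sec:private}, we give a polynomial-time algorithm for the exact core of private bads. Its output is also group fair, meaning that no group envies any other group after adjusting for size. Here the coarseness of coalitions works in our favor. A coalition that profits from unequal earnings must move a non-negligible amount of work between agents. We steer an approximate equilibrium to prices at which every such move wastes at least as much as it gains. The algorithm never needs to find an exact equilibrium.

\subsection{Related Work}

\myparagraph{Public bads.} We use the model and the bounded-externality core of \citet{CEPS26}, who build on the Lindahl equilibria of \citet{TZ25} and on the axes-cutting condition of \citet{MV05}. We know of no earlier hardness result for axes-cutting instances. Hardness for chores does not transfer, since the public instance induced by a chores instance has exponentially many alternatives.

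\myparagraph{Equilibria for chores.} Exact equilibria can be computed in polynomial time when the number of agents or of chores is fixed \citep{BS24}, or when the cost matrix has rank two \citep{KMN26}. Approximate equilibria can be computed in time polynomial in $1/\eps$ \citep{BCM22,CKMN24}, but guarantee only an approximate core. Our algorithm uses the greedy Frank--Wolfe step of \citet{CKMN24}, and its potential, as a subroutine. What we add is a certificate for the exact core and a centering step that produces it.

The reductions of \citet{KMN26} and \citet{LMTYZ26} are the closest to ours. Both start from box-constrained quadratic programs, as we do, and both use unequal earning requirements. Our device for approximating a square is a version of the maximum--minimum chains of \citet{LMTYZ26}. It plays the role of the counting network in \citet{KMN26}, and rests on a folding identity familiar from \citet{Yar17}. Those reductions decode equilibrium prices. Ours must decode an arbitrary core lottery, with equal entitlements and no prices.

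\myparagraph{Cores and group fairness.} The core of a replicated economy shrinks to its equilibria \citep{DS63}, and we borrow from that argument the idea of forming a coalition from the worst-off copies of each type. Quantitative versions such as that of \citet{BE19} give inverse-polynomial precision with polynomially many agents, which is too coarse for our purpose. \citet{KPRST13} prove $\mathsf{PPAD}$-hardness of the core for general balanced games without side payments. Group fairness \citep{CFSW19} extends earlier notions of envy between coalitions \citep{Var74,BTD92}, and was studied for divisible bads by \citet{FSV20}.

\section{Review: The Core for Public and Private Bads}\label{sec:review}

\myparagraph{Preliminaries.} We write $[t]=\{1,\dots,t\}$, and $\Delta(A)$ for the set of lotteries over $A$. The coordinatewise product of two vectors is $z\circ z'$, and $z\gg0$ means that all coordinates are positive. All input numbers are rational and written in binary.

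\myparagraph{Model of public bads.} An instance $(N,A,c)$ has agents $N=[n]$, an explicit list $A$ of alternatives, and costs $c_i(a)\ge0$, extended linearly to $\R_{\ge0}^A$. The \emph{victims} of $a$ are the agents with $c_i(a)>0$, and every alternative has at least one. The instance is \emph{axes-cutting} if every agent is the only victim of some alternative.

\begin{definition}[Approximate Fairness for Public Bads]\label{def:cores}
Let $\eps\ge0$ and $x\in\Delta(A)$.
\begin{enumerate}
\item $x$ is \emph{$\eps$-proportionally fair} ($\eps$-PF) if $c(x)\gg0$ and $(1+\eps)\sum_{i}c_i(y)/c_i(x)\ge n$ for all $y\in\Delta(A)$.
\item $x$ is in the \emph{$\eps$-bounded-externality (BE) core} if there are no non-empty $S\subseteq N$, $y\in\Delta(A)$, and $\alpha\ge0$ with
\[
(1+\eps)c_i(y)\le\alpha\,c_i(x)\quad(i\notin S),\qquad
(1+\eps)c_i(y)\le\frac{n-(n-|S|)\alpha}{|S|}\,c_i(x)\quad(i\in S),
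\]
where the inequality is strict for some $i\in S$.
\item $x$ is in the \emph{$\eps$-zero-externality (ZE) core} if there are no non-empty $S\subseteq N$ and $y\in\Delta(A)$ with
\[
c_i(y)=0\quad(i\notin S),\qquad (1+\eps)\frac{|S|}{n}\,c_i(y)<c_i(x)\quad(i\in S).
\]
\end{enumerate}
\end{definition}

For $\eps=0$, the first two notions are strictly positive PF and the BE core of \citet{CEPS26}. They show that strictly positive PF lotteries are exactly the zero-respecting Lindahl allocations, and these exist on all axes-cutting instances \citep{MV05}. They call $(x,p)$ an \emph{$\eps$-approximate zero-respecting Lindahl equilibrium} if the prices $p_i(a)\ge0$ satisfy four conditions: $p_i(a)=0$ whenever $c_i(a)=0$; $|p_i\cdot x-1/n|\le\eps$; $c_i(y)\ge c_i(x)$ for all $y\in\R^A_{\ge0}$ with $p_i\cdot y\ge p_i\cdot x$; and $\sum_ip_i(a)\ge1$, with equality if $x(a)>0$.

\begin{lemma}\label{lem:implications}
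Every $\eps$-PF lottery is in the $\eps$-BE core, which is contained in the $\eps$-ZE core. For $\eps<1$, the lottery of an $(\eps/n)$-approximate zero-respecting Lindahl equilibrium is $\eps$-PF.
\end{lemma}
\begin{proof}
Dividing the inequalities of a BE deviation by $c_i(x)$ and adding them contradicts $\eps$-PF. A ZE deviation is a BE deviation with $\alpha=0$. In an approximate equilibrium, $p_i\cdot x>0$ forces $c_i(x)>0$. Comparing $x$ with multiples of a single alternative gives $p_i(a)\le(p_i\cdot x)\,c_i(a)/c_i(x)$. Summing over $i$ yields $1\le\frac{1+\eps}{n}\sum_ic_i(a)/c_i(x)$.
\end{proof}

The \emph{capacity} of a vector $z\in\R^N_{\ge0}$ is the probability mass that the agents can absorb at costs at most $z$. By linear programming duality, it equals
\begin{equation}\label{eq:gamma}
\gamma(z)=\max\Big\{\sum_ax(a):x\in\R_{\ge0}^A,\ c(x)\le z\Big\}=\min_{\beta\in P}\beta\cdot z,
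\qquad P=\{\beta\ge0:\beta\cdot c(a)\ge1\ \ \forall a\in A\}.
\end{equation}
The function $\gamma$ is monotone and positively homogeneous.

\myparagraph{Model of private bads.} An instance $(N,B,c)$ has a set $B$ of $m$ divisible chores and costs $c_{ij}>0$. An allocation $x\ge0$ satisfies $\sum_ix_{ij}=1$ for all $j$, and costs agent $i$ the amount $c_i(x_i)=\sum_jc_{ij}x_{ij}$. It can be viewed as a lottery over integral allocations, so Definition~\ref{def:cores} applies to it.

\begin{definition}[Group Fairness and the Core for Private Bads]
An allocation $x$ is \emph{group fair} if there are no non-empty $S,T\subseteq N$ and bundles $(y_i)_{i\in S}$ with $\sum_{i\in S}y_i=\sum_{k\in T}x_k$ and
\[
\frac{|S|}{|T|}\,c_i(y_i)\le c_i(x_i)\quad\text{for all }i\in S,
\]
where at least one inequality is strict. It is in the \emph{core} if there is no such deviation with $T=N$.
\end{definition}

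\myparagraph{The class $\CLS$.} The class $\CLS$ \citep{DP11} equals $\mathsf{PPAD}\cap\mathsf{PLS}$ \citep{FGHS23}. We use two facts about it.

\begin{theorem}[\citealp{FGHS23,FGHS24}]\label{thm:kkt}
Let $\tau>0$ be given in binary.
\begin{enumerate}
\item Given a quadratic polynomial $f$, it is $\CLS$-hard to find a \emph{$\tau$-KKT point} of $f$ on $[0,1]^d$, that is, a point $u$ with $\partial_kf(u)\le\tau$ whenever $u_k>0$ and $\partial_kf(u)\ge-\tau$ whenever $u_k<1$.
\item Given a non-empty polytope $D$ by linear inequalities, and a multilinear polynomial $f$ by its monomials, finding $\beta\in D$ with $\nabla f(\beta)\cdot(\beta'-\beta)\ge-\tau$ for all $\beta'\in D$ reduces to a problem in $\CLS$.
\end{enumerate}
\end{theorem}

Part (2) is a special case of the membership of approximate KKT points in $\CLS$, applied with tolerance $\tau$ divided by the diameter of $D$.

\section{The Core for Public Bads is \texorpdfstring{$\CLS$}{CLS}-Complete}\label{sec:public}

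Membership in a core need not be easy to verify, so by $\CLS$-completeness we mean polynomial-time equivalence with a $\CLS$-complete problem.

\begin{theorem}\label{thm:public}
Given an axes-cutting public bads instance and $\eps>0$ in binary, each of the following problems is $\CLS$-complete.
\begin{enumerate}
\item Find an $\eps$-PF lottery.
\item Find a lottery in the $\eps$-BE core.
\item Find a lottery in the $\eps$-ZE core.
\end{enumerate}
Hardness holds even if every alternative has at most two victims, all positive costs lie in $[1/4,2]$, and, in (3), only coalitions of at most $n/2$ agents may deviate.
\end{theorem}

\begin{corollary}\label{cor:rule}
Unless every problem in $\CLS$ is solvable in polynomial time, no polynomial-time rule selects from the ZE core on all axes-cutting instances. The same holds for any notion of the core that is contained in the ZE core on these instances. Moreover, $\eps$-approximate zero-respecting Lindahl equilibria cannot then be computed in time polynomial in the input size and $\log(1/\eps)$.
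\end{corollary}

The algorithm of \citet{CEPS26} solves all three problems in time polynomial in $1/\eps$, so hardness needs the precision to be given in binary. By Lemma~\ref{lem:implications}, it suffices to prove membership for (1) and hardness for (3). We begin with membership.

\begin{lemma}
Finding an $\eps$-PF lottery in an axes-cutting instance reduces to a problem in $\CLS$.
\end{lemma}
\begin{proof}
Let $c_{\min}$ and $c_{\max}$ be the smallest and largest positive costs, and let $D=P\cap[0,1/c_{\min}]^N$. Truncating the coordinates of a point of $P$ at $1/c_{\min}$ gives a point of $D$. By the axes-cutting condition, every $\beta\in P$ has $\beta_i\ge1/c_{\max}$ for all $i$.

Apply Theorem~\ref{thm:kkt}(2) to $f(\beta)=\prod_i\beta_i$ with $\tau=c_{\max}^{-n}\,n\eps/(1+\eps)$, and put $z_i=1/\beta_i$ for the resulting point $\beta$. As $\nabla f(\beta)=f(\beta)z$, we get $\beta'\cdot z\ge n/(1+\eps)$ for all $\beta'\in D$, and hence for all $\beta'\in P$. Thus $\gamma(z)\ge n/(1+\eps)$. Compute an optimal $\tilde x$ in \eqref{eq:gamma}. All dual solutions are strictly positive, so $c(\tilde x)=z$. The lottery $x=\tilde x/\gamma(z)$ then satisfies $\sum_ic_i(y)/c_i(x)=\gamma(z)\,\beta\cdot c(y)\ge n/(1+\eps)$ for every lottery $y$.
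\end{proof}

The hardness proof has three parts. We encode a quadratic program in a linear system with two variables per inequality, turn each inequality into an alternative, and show that every core lottery reveals a KKT point.

\subsection{From Quadratic Programs to Linear Systems}

Take an instance of Theorem~\ref{thm:kkt}(1). After rescaling, we may assume that the box is $[-1,1]^d$, that $\tau\le1/2$, and that
\[
f(u)=u^\top Qu+q\cdot u,\qquad Q=Q^\top,\qquad \sum_{k,l}|Q_{kl}|+\sum_k|q_k|\le\tfrac12 .
\]
It suffices to find $u\in[-1,1]^d$ with
\begin{equation}\label{eq:goal}
\nabla f(u)\cdot(u'-u)\ge-\tau^2/4\qquad\text{for all }u'\in[-1,1]^d.
\end{equation}
Indeed, each coordinate with $|\partial_kf(u)|>\tau/2$ is then within $\tau/2$ of the endpoint toward which $f$ decreases. Moving all such coordinates to these endpoints changes each partial derivative by at most $\tau/2$, and so gives a $\tau$-KKT point.

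\myparagraph{Parameters.} Let $J=\lceil C\log_2(d/\tau)\rceil$ for a sufficiently large absolute constant $C$, and set
\[
\eta=2^{-J},\qquad \rho=\eta^2,\qquad K=3J,\qquad \eps=\eta^6,\qquad \mu=\sum_{t=0}^K4^{-t}\in[1,\tfrac43].
\]
We write $O^*(g)$ for a quantity whose absolute value is at most $g$ times a fixed polynomial in $d$ and $J$, independent of $C$ and of the coefficients of $f$. By the choice of $J$, every $O^*(\sqrt\eta)$ quantity below is at most $\tau^2/4$, and is also smaller than any of the inverse polynomials in $d$ and $J$ with which we compare it.

Let $F(u)=f(u)+\mu\|u\|_2^2$. Its Hessian $2Q+2\mu I$ has all eigenvalues at least $1$. With suitable signs,
\[
2Q_{kl}u_ku_l=|Q_{kl}|\big((u_k\pm u_l)^2-u_k^2-u_l^2\big),\qquad
q_ku_k=\tfrac12|q_k|\big((u_k\pm1)^2-u_k^2-1\big).
\]
After these substitutions, the remaining coefficient of each $u_k^2$ lies in $[1/2,2]$. Hence
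\begin{equation}\label{eq:squares}
F(u)=C_0+\sum_{e}\omega_e\,(l_e+l'_e)^2,
\end{equation}
where $C_0$ is a constant, there are $O(d^2)$ terms $e$, the weights satisfy $0<\omega_e\le2$, and each of $l_e,l'_e$ is of the form $\pm u_k$, $\pm1$, or $0$.

\myparagraph{The system.} We define a polytope $W\subseteq[-1,1]^V$ whose $V=O^*(1)$ variables $w_v$ are of two kinds.

\begin{itemize}
\item \emph{Chain variables.} For $k\in[d]$, there are variables $w_{k,0},\dots,w_{k,K}$ with $w_{k,t}=w_{k,t-1}/2$ for $t\in[K]$. We write $u_k(w)=w_{k,0}$, so that $w_{k,t}=2^{-t}u_k(w)$.
\item \emph{Fold variables.} For each term $e$, there are variables $s_j,s'_j$ for $j\in[J]$. Let $s_0=\eta l_e$ and $s'_0=\eta l'_e$; each of these is a constant or is $\pm w_{k,J}$ for some $k$. The constraints for $j\in[J]$ are
\[
s_j\ge\max\{s_{j-1},-s'_{j-1}\}-2^{-j}\eta,\qquad
s'_j\ge\max\{s'_{j-1},-s_{j-1}\}-2^{-j}\eta,\qquad
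|s_j|,|s'_j|\le(2-2^{-j})\eta.
\]
\end{itemize}

We also include $|w_v|\le1$ for every variable. List the chain variables first, by increasing $t$, and then the fold variables, by increasing $j$. The system has two properties.

\begin{enumerate}[label=(W\arabic*)]
\item It consists of inequalities $\sigma w_v+\alpha\sigma'w_{v'}\ge r$, where $\sigma,\sigma'\in\{+,-\}$, $\alpha\in\{0,\frac12,1\}$, $|r|\le1$, and $v'$ precedes $v$ if $\alpha>0$.
\item Any values for an initial segment of the variables that satisfy the inequalities among them extend to the next variable. For a fold variable, we may take equality in its first constraint, since $(2-2^{1-j})+2^{-j}=2-2^{-j}$.
\end{enumerate}

For a term $e$, put $g_j=(s_j+s'_j)/(2\eta)$ and $G_e(w)=\sum_{j=1}^J2^{1-j}g_j$. Define $h\in\R^V$ by $2h\cdot w=\sum_e4\omega_eG_e(w)$. Then $h_v=0$ for chain variables, $h_v=O^*(1/\eta)$ for fold variables, and $h_vw_v=O^*(1)$ throughout $W$.

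\begin{lemma}\label{lem:fold}
There is a constant $C_1$ such that $2h\cdot w\ge F(u(w))-C_1-O^*(\eta)$ for all $w\in W$, and such that every $u\in[-1,1]^d$ equals $u(w)$ for some $w\in W$ with $2h\cdot w\le F(u)-C_1$.
\end{lemma}
\begin{proof}
Fix a term $e$. Since $\max\{s,-s'\}+\max\{s',-s\}=|s+s'|$, we have $g_j+2^{-j}\ge|g_{j-1}|$, with equality if the two fold constraints are tight. Let $\varphi_j(g)=g^2$ for $|g|\le2^{-j}$, and $\varphi_j(g)=2^{1-j}|g|-4^{-j}$ otherwise. Checking the cases $g\le2^{-j}$ and $g>2^{-j}$ shows that
\[
\varphi_{j-1}(g+2^{-j})=\varphi_j(g)+2^{1-j}g+4^{-j}\qquad\text{for all }g\ge-2^{-j}.
\]
As $\varphi_{j-1}$ is even and increasing on $\R_{\ge0}$, we get $\varphi_{j-1}(g_{j-1})\le\varphi_j(g_j)+2^{1-j}g_j+4^{-j}$. Summing over $j$ and using $|g_0|\le1$ gives
\[
g_0^2\le G_e(w)+\sum_{j=1}^J4^{-j}+\varphi_J(g_J),
\]
with equality if all fold constraints are tight. Moreover, $0\le\varphi_J(g_J)\le4\eta$ because $|g_J|\le2$. Multiply by $4\omega_e$, note that $4g_0^2=(l_e+l'_e)^2$, and sum over $e$ using \eqref{eq:squares}.
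\end{proof}

\subsection{The Public Bads Instance}

We first build an instance whose agents, called \emph{types}, are the $2V$ pairs $(v,\sigma)$ with $\sigma\in\{+,-\}$. Consider the following inequalities in variables $b_{v\sigma}$:
\begin{equation}\label{eq:lift}
b_{v+}+b_{v-}\ge0\quad\text{for each }v,\qquad
b_{v\sigma}+\alpha b_{v'\sigma'}\ge r\quad\text{for each inequality in (W1)}.
\end{equation}
Change variables by
\[
\beta_{v\sigma}=1+\rho\,\theta_{v\sigma}b_{v\sigma},\qquad\text{where }\theta_{v\sigma}=1+\sigma\rho h_v=1+O^*(\eta).
\]
Each inequality of \eqref{eq:lift} takes the form $\beta_i/\theta_i+\alpha\beta_{i'}/\theta_{i'}\ge1/\theta_i+\alpha/\theta_{i'}+\rho r$ for types $i,i'$. Dividing by the positive right-hand side turns it into $\beta\cdot c(a)\ge1$, and this defines an alternative $a$. It has one or two victims, whose costs are within $O^*(\eta)$ of $\frac13$, $\frac12$, $\frac23$, or $1$. The inequalities $b_{v\sigma}\ge-1$ make the instance axes-cutting, and they imply $\beta\ge0$.

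For the rest of this section, $P$ and $\gamma$ refer to this instance on types, so $P$ is the image of the solution set of \eqref{eq:lift}. For $w\in W$, the choice $b_{v\sigma}=\sigma w_v$ gives the point $\beta(w)\in P$ with
\begin{equation}\label{eq:betaw}
\beta(w)_{v\sigma}=1+\sigma\rho w_v+\rho^2h_vw_v.
\end{equation}
Every point of $P$ has coordinates at least $1-2\rho$, and $\beta(w)$ has coordinates at most $1+2\rho$. Therefore
\begin{equation}\label{eq:flat}
(1-2\rho)\sum_iz_i\le\gamma(z)\le(1+2\rho)\sum_iz_i\qquad\text{for all }z\ge0.
\end{equation}

\begin{lemma}\label{lem:penalty}
If $|\theta_iz_i-1|\le1/(4V^2)$ for all types $i$, then $\gamma(z)=\min_{w\in W}\beta(w)\cdot z$.
\end{lemma}
\begin{proof}
Take $\beta\in P$ and the corresponding solution $b$ of \eqref{eq:lift}. Let $\Gamma=\sum_v(b_{v+}+b_{v-})$, a sum of nonnegative terms. The vector $\hat w_v=b_{v+}$ violates each inequality of $W$ by at most $\Gamma$. Construct $w\in W$ in order, letting $w_v$ be the point nearest to $\hat w_v$ in the interval allowed by the earlier coordinates. This interval is non-empty by (W2). By (W1), the error $|w_v-\hat w_v|$ exceeds the largest earlier error by at most $\Gamma$, so it is at most $V\Gamma$.

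It follows that $\sum_{v,\sigma}|b_{v\sigma}-\sigma w_v|\le3V^2\Gamma$, while $\sum_{v,\sigma}(b_{v\sigma}-\sigma w_v)=\Gamma$. Hence
\[
(\beta-\beta(w))\cdot z=\rho\sum_{v,\sigma}\theta_{v\sigma}z_{v\sigma}(b_{v\sigma}-\sigma w_v)\ge\rho\Big(\Gamma-\frac{3V^2\Gamma}{4V^2}\Big)\ge0.\qedhere
\]
\end{proof}

\myparagraph{Replication.} Let $M=16V^2$. The final instance has $2M$ agents of each type. For each alternative $a$ above, and each way of choosing one agent from every victim type of $a$, it has an alternative that imposes the costs of $a$ on the chosen agents and no cost on anyone else. This instance has polynomial size, is axes-cutting, and meets the restrictions in Theorem~\ref{thm:public}.

\begin{lemma}\label{lem:probe}
Let $x$ be a lottery of the final instance that admits no $\eps$-ZE deviation by at most $n/2$ agents. Let $z_i$ be the total cost under $x$ of the agents of type $i$. Then
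\begin{equation}\label{eq:probe}
\gamma\big(z\circ(\one+\delta/M)\big)\le(1+\eps)\gamma(z)
\end{equation}
for every integer vector $\delta$ on the types with $\sum_i\delta_i=0$ and $\|\delta\|_\infty\le2$.
\end{lemma}
\begin{proof}
Forgetting the identities of the victims turns $x$ into a lottery on types with cost vector $z$, so $\gamma(z)\ge1$. Suppose that \eqref{eq:probe} fails. Select the $M+\delta_i$ agents of each type $i$ with the highest costs, which is $n/2$ agents in all. Let $S$ consist of the selected agents whose cost is positive, and let $z'_i$ be the total cost of the members of $S$ of type $i$. Then $z'_i\ge z_i(1+\delta_i/M)/2$, and so $\gamma(z')>(1+\eps)/2$. In particular, $S\ne\emptyset$.

By \eqref{eq:gamma}, some lottery on types has cost vector at most $z'/\gamma(z')$. Draw an alternative from it. For each victim type, choose a member $k\in S$ of that type with probability proportional to $c_k(x)$. The resulting lottery $y$ imposes no cost outside $S$, and $c_k(y)\le c_k(x)/\gamma(z')<2c_k(x)/(1+\eps)$ for all $k\in S$. Since $|S|\le n/2$, this is an $\eps$-ZE deviation, a contradiction.
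\end{proof}

\subsection{Decoding a Core Lottery}

The following lemma completes the proof of Theorem~\ref{thm:public}.

\begin{lemma}
From any lottery $x$ as in Lemma~\ref{lem:probe}, a point satisfying \eqref{eq:goal} can be computed in polynomial time.
\end{lemma}
\begin{proof}
Condition \eqref{eq:probe} is homogeneous in $z$, so we scale $z$ to have $\sum_iz_i=2V$. Then $\gamma(z)\le4V$.

\proofstep{Step 1: The costs are nearly equal.}
For two types $i\ne i'$, apply \eqref{eq:probe} with $\delta_i=1$, $\delta_{i'}=-1$, and all other entries zero. By \eqref{eq:flat},
\[
(1-2\rho)\big(2V+(z_i-z_{i'})/M\big)\le(1+\eps)(1+2\rho)\,2V .
\]
Hence $z_i=1+O^*(\rho)$ for all types $i$. Define
\[
Z_v=z_{v+}+z_{v-}=2+O^*(\rho),\qquad \zeta_v=(z_{v+}-z_{v-})/\rho,\qquad \hat u_k=-\zeta_{k,0}/2.
\]
We will output the projection of $\hat u$ onto $[-1,1]^d$.

\proofstep{Step 2: Each coalition yields one inequality.}
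For $\delta\in\mathbb Z^V$ with $\|\delta\|_\infty\le2$, let $z^\delta_{v\sigma}=z_{v\sigma}(1+\sigma\delta_v/M)$ and $L_\delta(w)=\beta(w)\cdot z^\delta$. Since $2/M=1/(8V^2)$, Lemma~\ref{lem:penalty} applies to $z^\delta$. Thus $\gamma(z^\delta)=L_\delta(w^\delta)$, where $w^\delta$ is a minimizer of $L_\delta$ over $W$. From \eqref{eq:betaw},
\begin{align}
L_0(w)&=2V+\rho^2\Lambda(w),\qquad\text{where }\Lambda(w)=\sum_v(Z_vh_v+\zeta_v)w_v,\label{eq:L0}\\
L_\delta(w)-L_0(w)&=\frac{\rho}{M}\sum_v\delta_v\big(\zeta_v(1+\rho^2h_vw_v)+Z_vw_v\big).\label{eq:Ldelta}
\end{align}
The entries $\sigma\delta_v$ sum to zero, so \eqref{eq:probe} gives $L_\delta(w^\delta)\le\gamma(z)+4V\eps\le L_0(w^\delta)+4V\eps$. Therefore
\begin{equation}\label{eq:key}
\sum_v\delta_v\big(\zeta_v(1+\rho^2h_vw^\delta_v)+Z_vw^\delta_v\big)\le 4VM\eps/\rho=O^*(\eta^4).
\end{equation}
Below, $\one_v$ denotes the unit vector of variable $v$.

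\proofstep{Step 3: The fold variables are negligible.}
For a fold variable $v$, we have $|w_v|\le2\eta$ and $\rho^2h_vw_v=O^*(\rho^2)$ throughout $W$. Applying \eqref{eq:key} with $\delta=\pm\one_v$ gives $\zeta_v=O^*(\eta)$.

\proofstep{Step 4: The values $\zeta$ halve along each chain.}
For $t<K$, apply \eqref{eq:key} with $\delta=\pm(\one_{k,t}-2\cdot\one_{k,t+1})$. Recall that $h$ vanishes on chain variables. Wherever $w^\delta$ lies in $W$, the terms that involve it nearly cancel:
\[
Z_{k,t}w^\delta_{k,t}-2Z_{k,t+1}w^\delta_{k,t+1}=(Z_{k,t}-Z_{k,t+1})\,2^{-t}u_k(w^\delta)=2^{-t}O^*(\rho).
\]
As $2^t\le\eta^{-3}$, we get $2^t\zeta_{k,t}-2^{t+1}\zeta_{k,t+1}=O^*(\eta)$. Summing along the chain,
\begin{equation}\label{eq:chain}
2^t\zeta_{k,t}=-2\hat u_k+O^*(\eta)\qquad\text{for }0\le t\le K.
\end{equation}
We substitute this and Step 3 into \eqref{eq:L0}. Uniformly over $w\in W$,
\begin{equation}\label{eq:Lambda}
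\Lambda(w)=2h\cdot w-2\mu\,\hat u\cdot u(w)+O^*(\eta).
\end{equation}

\proofstep{Step 5: The end of a chain tests a fixed point.}
Let $u^*$ be the minimizer over $[-1,1]^d$ of the strongly convex function $\Psi(u)=F(u)-2\mu\,\hat u\cdot u$. Take $\delta=\pm\one_{k,K}$. By \eqref{eq:Ldelta}, the part of $L_\delta(w)-L_0(w)$ that depends on $w$ has absolute value at most $\rho2^{-K}=\rho^2\eta$. Hence $w^\delta$ minimizes $\Lambda$ over $W$ up to an additive error of $2\eta$.

By \eqref{eq:Lambda} and Lemma~\ref{lem:fold}, it follows that $\Psi(u(w^\delta))\le\Psi(u^*)+O^*(\eta)$. Strong convexity gives $\|u(w^\delta)-u^*\|_2=O^*(\sqrt\eta)$. Now multiply \eqref{eq:key} by $2^K=\eta^{-3}$ and use \eqref{eq:chain} to obtain
\[
\pm\big(-2\hat u_k+2u^*_k\big)\le O^*(\sqrt\eta).
\]
This holds for both signs and all $k$, so $\|\hat u-u^*\|_2=O^*(\sqrt\eta)$.

\proofstep{Step 6: Conclude.}
We have $\nabla\Psi(u^*)=\nabla f(u^*)+2\mu(u^*-\hat u)$. Optimality of $u^*$ therefore gives $\nabla f(u^*)\cdot(u'-u^*)\ge-O^*(\sqrt\eta)$ for all $u'$ in the box. The projection of $\hat u$ onto the box is within $O^*(\sqrt\eta)$ of $u^*$, so it satisfies the same bound, and hence \eqref{eq:goal}.
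\end{proof}

\section{The Core for Private Bads in Polynomial Time}\label{sec:private}

The halving chains above rely on alternatives that harm two agents together. When every bad falls on the agent who takes it, the picture changes.

\begin{theorem}\label{thm:private}
For every private bads instance with linear costs, a group fair allocation can be computed in polynomial time. In particular, this allocation lies exactly in the core. The algorithm solves a number of linear programs that is polynomial in $n$ and $m$ alone.
\end{theorem}

We fix the following parameters, which we have not tried to optimize:
\[
\sigma=\frac{1}{720n^2m},\qquad \kappa=\frac{\sigma}{n^2m},\qquad \eps=\frac{\kappa}{24n^4m},\qquad \delta=5n\eps.
\]
For weights $\beta\in\R_{\ge0}^N$, define prices $p_j(\beta)=\min_i\beta_ic_{ij}$ and their total $\Pi(\beta)=\sum_jp_j(\beta)$. A pair $(i,j)$ is \emph{tight} for $\beta$ if $\beta_ic_{ij}=p_j(\beta)$.

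\begin{definition}[State]
A \emph{state} $(\beta,x)$ consists of weights $\beta\gg0$ with $\Pi(\beta)=n$ and an allocation $x$ that is positive only on tight pairs. Writing $p=p(\beta)$, its \emph{flows}, \emph{earnings}, and \emph{markups} are
\[
f_{ij}=p_jx_{ij},\qquad e_i=\sum_jf_{ij}=\beta_ic_i(x_i),\qquad R_{ij}=\beta_ic_{ij}/p_j\ge1.
\]
The state is \emph{balanced} if $|e_i-1|\le\eps$ for all $i$.
\end{definition}

Earnings always sum to $n$. An allocation is a CEEI allocation exactly when it belongs to a state with $e=\one$.

\subsection{A Certificate for the Core}

The first lemma shows that earnings need not be equal. It is enough that, on all but a small amount of flow, passing work to an agent with higher earnings incurs a markup slightly larger than the difference in earnings.

\begin{lemma}\label{lem:certificate}
Let $(\beta,x)$ be a balanced state and let $H\subseteq N\times B$. Suppose that the pairs outside $H$ carry total flow at most $10n^2m\eps$, and that
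\begin{equation}\label{eq:certificate}
e_i-e_k\le(1-\kappa/2)(R_{ij}-1)\qquad\text{for all }(k,j)\in H\text{ and }i\in N.
\end{equation}
Then $x$ is group fair.
\end{lemma}
\begin{proof}
Suppose that $(S,T,y)$ violates group fairness. Write $y_{ij}=\sum_{k\in T}y_{kji}$ with $y_{kji}\ge0$ and $\sum_{i\in S}y_{kji}=x_{kj}$. We view $F_{kji}=p_jy_{kji}/|T|$ as money that passes from $k\in T$ to $i\in S$ through chore $j$. Then
\begin{equation}\label{eq:marginals}
\sum_{j,i}F_{kji}=\frac{e_k}{|T|}\quad(k\in T),\qquad
\sum_{k,j}F_{kji}R_{ij}=\frac{\beta_ic_i(y_i)}{|T|}\le\frac{e_i}{|S|}\quad(i\in S),
\end{equation}
with at least one strict inequality. For $U\subseteq N$, let $D(U)=|S\cap U|/|S|-|T\cap U|/|T|$, and let $U_s=\{i:e_i>s\}$. Subtracting the equations in \eqref{eq:marginals} from the inequalities gives
\begin{equation}\label{eq:waste}
\sum_{k,j,i}F_{kji}(R_{ij}-1)<\sum_{i\in S}\frac{e_i}{|S|}-\sum_{k\in T}\frac{e_k}{|T|}=\int_0^\infty D(U_s)\,ds.
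\end{equation}

Let $G(s)$ be the sum of $F_{kji}$ over all triples with $(k,j)\in H$, $k\notin U_s$, and $i\in U_s$. We claim that $G(s)\ge(1-\kappa/2)D(U_s)$. This is clear if $D(U_s)\le0$. Otherwise, $D(U_s)\ge1/n^2$, because it is an integer multiple of $1/(|S||T|)$. By \eqref{eq:marginals} and $R_{ij}\ge1$, the money that passes from outside $U_s$ into $U_s$ is at least
\[
\sum_{k\in T\setminus U_s}\frac{e_k}{|T|}-\sum_{i\in S\setminus U_s}\frac{e_i}{|S|}\ge D(U_s)-2\eps.
\]
At most $10n^2m\eps$ of it comes from pairs outside $H$. Since $2\eps+10n^2m\eps\le\kappa/(2n^2)$, the claim follows.

Integrating the claim and using \eqref{eq:certificate}, we get
\[
(1-\kappa/2)\int_0^\infty D(U_s)\,ds\le\sum_{(k,j)\in H}\sum_iF_{kji}\max\{e_i-e_k,0\}\le(1-\kappa/2)\sum_{k,j,i}F_{kji}(R_{ij}-1),
\]
which contradicts \eqref{eq:waste}.
\end{proof}

\subsection{Finding the Certificate}

We measure progress by the scale-invariant potential
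\[
\Phi(\lambda)=\log\frac{\Pi(\lambda)}{n}-\frac1n\sum_i\log\lambda_i\qquad(\lambda\gg0).
\]
The first ingredient is the step of \citet{CKMN24}. We include its analysis for completeness.

\begin{lemma}\label{lem:step}
Given $\lambda\gg0$, linear programming yields a state $(\beta,x)=\Step(\lambda)$ with the following properties.
\begin{enumerate}
\item There is $t>0$ with $e_i=t\beta_i/\lambda_i$ for all $i$.
\item $\Phi(\beta)\ge\Phi(\lambda)$, and $\Phi(\beta)\ge\Phi(\lambda)+\eps^2/(3n)$ if the state is not balanced.
\item The encoding length of $\beta$ is polynomial in the size of the instance, independently of $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x,t)$ minimize $t$ over allocations $x$ with $\lambda_ic_i(x_i)\le t$ for all $i$. Up to scaling, the dual program minimizes $\sum_i\beta_i/\lambda_i$ over the polyhedron
\[
\Big\{(\beta,p)\ge0:\ p_j\le\beta_ic_{ij}\ \ \forall i,j,\quad\sum_jp_j=n\Big\}.
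\]
Choose an optimal vertex. The polyhedron does not depend on $\lambda$, which gives (3). Feasibility forces $\beta\gg0$, and optimality forces $p=p(\beta)$. By complementary slackness, $x$ uses only tight pairs and $\lambda_ic_i(x_i)=t$ for all $i$. This gives (1).

Since $nt=\sum_i\lambda_ic_i(x_i)\ge\Pi(\lambda)$ and $\sum_ie_i=n$, we have
\[
\Phi(\beta)-\Phi(\lambda)\ge-\frac1n\sum_i\log e_i=\frac1n\sum_i(e_i-1-\log e_i).
\]
Each summand is nonnegative, and is at least $\eps^2/3$ if $|e_i-1|>\eps$. This gives (2).
\end{proof}

\myparagraph{Centering.} Given a balanced state $(\beta,x)$, let $H=\{(k,j):f_{kj}\ge\delta\}$ be its set of \emph{heavy} pairs, which is non-empty. For $(k,j)\in H$ and $i\in N$, define the linear function $\ell_{kji}(u)=u_i\beta_ic_{ij}-u_k\beta_kc_{kj}$. The polytope
\[
\mathcal K=\big\{u\in[1-2\eps,1+2\eps]^N:\ \ell_{kji}(u)\ge0\text{ for all }(k,j)\in H,\ i\in N\big\}
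\]
contains $\one$. It consists of the nearby rescalings of $\beta$ that keep all heavy pairs tight. For each of the at most $n^2m$ functions $\ell_{kji}$, compute a maximizer over $\mathcal K$, and let $\bar u$ be the average of these maximizers. Set
\[
u=(1-\sigma)\one+\sigma\bar u\in\mathcal K,\qquad \textsc{Center}(\beta,x)=u\circ\beta.
\]
All the functions are nonnegative on $\mathcal K$, and $\kappa=\sigma/(n^2m)$. Hence
\begin{equation}\label{eq:center}
\ell_{kji}(u)\ge\kappa\,\ell_{kji}(u')\qquad\text{for all }u'\in\mathcal K,\ (k,j)\in H,\ i\in N.
\end{equation}

Centering costs less potential than an unbalanced step gains.

\begin{lemma}\label{lem:center}
If $(\beta,x)$ is balanced and $\lambda'=\textsc{Center}(\beta,x)$, then $\Phi(\lambda')\ge\Phi(\beta)-\eps^2/(6n)$.
\end{lemma}
\begin{proof}
We have $|u_k-1|\le2\sigma\eps$ for all $k$. If $(k,j)\in H$, then $p_j(\lambda')=u_kp_j$. For every other pair, $p_j(\lambda')\ge(u_k-4\sigma\eps)p_j$, and these pairs carry total flow at most $nm\delta$. Therefore
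\[
\Pi(\lambda')=\sum_{k,j}x_{kj}\,p_j(\lambda')\ge\sum_ku_ke_k-4\sigma\eps nm\delta.
\]
Because $\sum_k(e_k-1)=0$, we have $\sum_ku_ke_k=\sum_ku_k+\sum_k(u_k-1)(e_k-1)\ge\sum_ku_k-2\sigma\eps^2n$. With $a=\frac1n\sum_ku_k\ge\frac12$, this gives $\Pi(\lambda')/n\ge a-6\sigma\eps m\delta$. By the AM--GM inequality,
\[
\Phi(\lambda')-\Phi(\beta)\ge\log\frac{a-6\sigma\eps m\delta}{a}\ge-24\sigma\eps m\delta=-\frac{\eps^2}{6n}.\qedhere
\]
\end{proof}

If the step taken after centering is balanced again, we obtain the certificate.

\begin{lemma}\label{lem:finish}
Let $(\beta,x)$ be balanced, let $\lambda'=\textsc{Center}(\beta,x)$, and suppose that $(\beta',x')=\Step(\lambda')$ is balanced. Then there is a state $(\beta',x'')$ with earnings $e'$ whose flows satisfy $\|f''-f\|_\infty\le4n\eps$. In every such state, $x''$ is group fair.
\end{lemma}
\begin{proof}
Primes refer to the state $(\beta',x')$, and $t$ is as in Lemma~\ref{lem:step}(1).

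\proofstep{Step 1: Prices move little.}
Let $u'_i=t\beta'_i/\beta_i=u_ie'_i$. Then $|u'_i-1|\le\eps+2\sigma\eps(1+\eps)\le2\eps$, so $tp'_j/p_j\in[1-2\eps,1+2\eps]$ for all $j$. Both price vectors sum to $n$, so $t$ lies in the same interval, and $|p'_j/p_j-1|\le6\eps$. Thus $\|p'-p\|_1+\|e'-e\|_1\le8n\eps$.

\proofstep{Step 2: Flows can be chosen to move little.}
This is the usual proximity argument for transportation problems. In the bipartite graph of agents and chores, direct an edge from $i$ to $j$ if $f'_{ij}>f_{ij}$, and from $j$ to $i$ if $f'_{ij}<f_{ij}$. Decompose $|f'-f|$ into directed cycles and simple paths from vertices with surplus to vertices with deficit. By Step 1, the paths have total weight at most $4n\eps$.

Each cycle alternates between increased edges, on which $R'=1$, and decreased edges, on which $R=1$. The alternating sums of $\log R$ and of $\log R'$ around the cycle are equal, since both equal the alternating sum of $\log c_{ij}$. Counting increased edges positively, the first sum is nonnegative and the second is nonpositive. So both vanish, and all edges of the cycle are tight for $\beta'$.

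Let $f''$ arise from $f$ by applying only the paths. It lies entrywise between $f$ and $f'$, has the same marginals as $f'$, and is positive only on pairs that are tight for $\beta'$. It also satisfies $\|f''-f\|_\infty\le4n\eps$. Setting $x''_{ij}=f''_{ij}/p'_j$ gives the required state.

\proofstep{Step 3: The certificate holds.}
Take any such state, and let $H$ be the set of heavy pairs of $(\beta,x)$. A pair outside $H$ has $f''\le9n\eps$, so these pairs carry total flow at most $9n^2m\eps$. A pair in $H$ has $f''\ge n\eps>0$, so it is tight for $\beta'$. As $u'\circ\beta=t\beta'$, this shows that $u'\in\mathcal K$.

Fix $(k,j)\in H$ and $i\in N$. Inequality \eqref{eq:center} reads $\lambda'_ic_{ij}-\lambda'_kc_{kj}\ge\kappa t(\beta'_ic_{ij}-p'_j)$. Substituting $\lambda'_i=t\beta'_i/e'_i$ and dividing by $tp'_j$ gives
\[
\frac{R'_{ij}}{e'_i}-\frac1{e'_k}\ge\kappa(R'_{ij}-1).
\]
Rearranging, and using $\eps\le\kappa/4$, we get
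\[
e'_i-e'_k\le e'_k(1-\kappa e'_i)(R'_{ij}-1)\le(1-\kappa/2)(R'_{ij}-1).
\]
By Lemma~\ref{lem:certificate}, $x''$ is group fair.
\end{proof}

\begin{algorithm}[t]
\caption{A group fair allocation of private bads}\label{alg:core}
\DontPrintSemicolon
Choose $j^*$ maximizing $\prod_ic_{ij^*}$, and set $\lambda_i\gets1/c_{ij^*}$ for all $i$\;
\While{true}{
 $(\beta,x)\gets\Step(\lambda)$ and $\lambda\gets\beta$\;
 \If{$(\beta,x)$ is balanced}{
  $(\beta',x')\gets\Step(\textsc{Center}(\beta,x))$ and $\lambda\gets\beta'$\;
  \If{$(\beta',x')$ is balanced}{
   \Return an allocation $x''$ as in Lemma~\ref{lem:finish}\;
  }
 }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
We run Algorithm~\ref{alg:core}. Its output is group fair by Lemma~\ref{lem:finish}. The conditions on $x''$ in that lemma are linear, so one linear program finds it.

By Lemmas~\ref{lem:step} and~\ref{lem:center}, every round but the last increases $\Phi(\lambda)$ by at least $\eps^2/(6n)$. Let $g=(\prod_ic_{ij^*})^{1/n}$. Initially, $\Pi(\lambda)\ge1$, and so $\Phi(\lambda)\ge\log(g/n)$. For any weights, a minimum is at most a geometric mean, so $\Pi(\lambda)\le mg(\prod_i\lambda_i)^{1/n}$ and $\Phi(\lambda)\le\log(mg/n)$. There are thus at most $1+6n\eps^{-2}\log m$ rounds, each of which solves $O(n^2m)$ linear programs. Only $\lambda$ passes from one round to the next, and its encoding length stays polynomial by Lemma~\ref{lem:step}(3).
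\end{proof}

\subsection{The Bounded-Externality Core}

For public bads, Theorem~\ref{thm:public} shows that the ZE core and the BE core are equally hard. For private bads, allowing externalities brings back the full equilibrium problem, because a single replication already collapses the BE core.

\begin{proposition}\label{prop:twins}
Suppose that the agents of a private bads instance are partitioned into pairs of twins with identical costs. Then the BE core equals the set of CEEI allocations.
\end{proposition}
\begin{proof}
CEEI allocations are $0$-PF \citep{BMSY17}, so they lie in the BE core. Conversely, let $x$ be in the BE core. All costs are positive, since otherwise the agents with positive cost deviate with $y=x$ and $\alpha=0$. Twins have equal costs, since otherwise the worse-off twins, one from each pair, deviate with $\alpha=0$ by each taking both bundles of her pair.

Let $\beta_i=1/c_i(x_i)$. We show that $x$ uses only tight pairs, which makes $(\beta,x)$ a state with $e=\one$. Suppose instead that $x_{kj}>0$ and $\beta_ic_{ij}<\beta_kc_{kj}$. Then $i$ is neither $k$ nor the twin of $k$. Let $S$ contain $k$ and her twin, neither $i$ nor her twin, and one agent from every other pair, so that $|S|=n/2$.

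Move a small amount $a>0$ of chore $j$ from $k$ to $i$, and average the bundles within each of these two pairs. Choose $\nu$ strictly between $a\beta_ic_{ij}/2$ and $a\beta_kc_{kj}/2$. In every other pair, let the member of $S$ pass a fraction $\nu$ of her bundle to her twin. Costs outside $S$ are multiplied by at most $1+\nu$. Costs inside $S$ are multiplied by at most $1-\nu$, and by strictly less for $k$. This is a BE deviation with $\alpha=1+\nu$, a contradiction.
\end{proof}

Merging the twins in a CEEI allocation gives a CEEI allocation of the original instance. Thus, for private bads, finding an allocation in the BE core is polynomial-time equivalent to finding a CEEI.

\section{Discussion}

For private bads, the group guarantees that motivate competitive equilibrium can be met exactly and efficiently. For public bads, even the guarantee against deviations that harm no outsider is as hard as any problem in $\CLS$. This limits the search for a better rule and a better core that \citet{CEPS26} propose. Our results do not rule out natural rules that satisfy both of their fairness notions. They show that any efficient rule must either accept an approximation or give up some zero-externality deviations.

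Several questions remain. The running time of Algorithm~\ref{alg:core} is a polynomial of high degree, and a fast combinatorial version would be valuable. The algorithm uses that coalition shares have small denominators, so it does not cover entitlements written in binary. Finally, the costs in our hard instances are of constant size but have many digits. We do not know whether the core for public bads remains hard when costs are small integers.

\end{document}
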